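\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}

\title{Combinatorial Walrasian Equilibrium\\ and the Power of Bundled Demand Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a combinatorial Walrasian equilibrium (CWE), a seller packs items into priced bundles and every buyer receives a favorite collection of bundles. Feldman, Gravin and Lucier showed that any allocation can be converted efficiently into a CWE with half of its welfare. Their reduction asks demand queries about bundles, and they asked how much stronger these are than the usual demand queries about items.

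We show that almost all of the guarantee comes from the stronger query. For every $\epsilon>0$ there are markets with $n$ buyers and polynomially many items in which finding an $n^{1-\epsilon}$-approximate CWE takes $2^{n^{\Omega(1)}}$ ordinary demand and value queries. This holds even if a nearly optimal allocation is given and the buyers need only be approximately satisfied. Selling everything as one bundle already gives ratio $n$.

We complement the lower bound with two algorithms. The first shows that the best ratio of a reduction with ordinary queries is $n/2^{\tilde\Theta(\sqrt{\log n})}$. The second needs no initial allocation and finds an $\tilde O(\sqrt m)$-approximate CWE in any market with $m$ items. The exponent $1/2$ is optimal even without the equilibrium constraint.
\end{abstract}

\section{Introduction}

A valuation over $m$ items has exponentially many entries, so a seller must learn about it by asking questions. The standard question in combinatorial auctions is the \emph{demand query}: the seller names a price for each item, and the buyer names a favorite set. Demand queries suffice to solve the configuration LP \cite{BN09,NS06}. For general and for subadditive valuations, they approximate the optimal welfare essentially as well as any protocol with polynomial communication \cite{BN09,Feige09}.

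In this paper we ask whether they also suffice to find \emph{stable prices} for a good allocation, once the seller is allowed to bundle. The answer is no, by nearly the largest possible margin.

\paragraph{Background: Combinatorial Walrasian Equilibrium}
Item prices that support an efficient allocation exist for gross substitutes valuations and may fail to exist otherwise \cite{KC82,GS99}. Feldman, Gravin and Lucier \cite{FGL13} let the seller partition the items into indivisible bundles, price each bundle, and leave some bundles unsold. The outcome is a \emph{combinatorial Walrasian equilibrium} (CWE) if no buyer prefers another collection of bundles to his own.

Their main theorem is a black-box reduction. Given any allocation $\bY$ among buyers with arbitrary monotone valuations, it finds in polynomial time a CWE of welfare at least $\SW(\bY)/2$. Stability therefore appears to cost only a factor of two beyond welfare approximation.

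\paragraph{Two Kinds of Demand Query}
The reduction uses \emph{bundled} demand queries. The seller names disjoint bundles and their prices, and the buyer names a favorite collection, taking each bundle whole or not at all. We call value queries and item-price demand queries \emph{ordinary}.

The fifth open problem of \cite{FGL13} asks how much power bundled queries add. The difference may look like a technicality, since a buyer who can shop among items can presumably shop among boxes. However, the welfare approximations to which one would apply the reduction are stated for ordinary queries. The question is whether the reduction can be carried out in that same model.

\paragraph{Our Results}
We first observe that simulating one query about $k$ bundles takes about $2^k$ ordinary queries, even for a submodular valuation (Theorem~\ref{th:simulate}). This does not rule out a reduction that avoids the hard queries. The seller chooses the bundles and the prices, and may give up some welfare for an equilibrium that is easy to check. Our main result shows that he must give up almost all of it.

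\medskip
\noindent{\bf Result 1 (no reduction with ordinary queries):}
For every $\epsilon>0$, a randomized algorithm that finds a CWE of welfare at least $\SW(\bY)/n^{1-\epsilon}$ needs $2^{n^{\Omega(1)}}$ ordinary queries. This holds when $m$ is polynomial in $n$ and the given allocation $\bY$ has a $1-o(1)$ fraction of the optimal welfare. For unrestricted $m$, polynomially many ordinary queries cannot beat the ratio $n/2^{O(\sqrt{\log n\log\log n})}$.
\medskip

Selling all items to the highest bidder gives ratio $n$. So the change of oracle moves the best ratio from at most $2$ to $n^{1-o(1)}$. The bound also holds for revenue, and it holds if each buyer is promised only some positive fraction of his best utility.

The unusual lower-order factor in Result 1 is real.

\medskip
\noindent{\bf Result 2 (a nearly matching reduction):}
Given $\bY$, a deterministic polynomial-time algorithm that uses only value queries finds a CWE of welfare at least $2^{\sqrt{\log n}/2}\cdot\SW(\bY)/(12n)$.
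\medskip

Finally we measure the ratio by the number of items and drop the initial allocation.

\medskip
\noindent{\bf Result 3 ($\tilde O(\sqrt m)$-approximation):}
For arbitrary monotone valuations, a deterministic polynomial-time algorithm that uses ordinary queries finds a CWE whose welfare is within a factor $O(\sqrt m\log^{3/2}m)$ of the optimum.
\medskip

Approximating welfare within $m^{1/2-\epsilon}$ requires exponential communication, with or without prices \cite{Nisan02,NS06}. The exponent in Result 3 is therefore optimal.

These results concern computation. They do not settle the conjecture of \cite{FGL13} that a CWE with $2/3$ of the optimal welfare always exists. The hard markets of Result 1 also have strong complementarities, and the complement-free case remains open.

\paragraph{Our techniques}
The lower bound hides profitable deviations from the seller. A buyer who receives nothing secretly values certain unions of a few bundles sold to others. Demand queries would normally expose such sets. We mask them with publicly known sets that are spread thinly over many parts of the market. Under any item prices, some public set is cheaper than almost every secret set. Yet public sets overlap so much that few can be allocated together, so some buyer always remains empty-handed.

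One layer of such buyers forces a loss of about $\sqrt n$. The loss is no larger because the seller can sell to these buyers and forget the original ones. We therefore add a second layer whose secret sets lie in the bundles of the first, and so on. A product construction keeps all layers hidden at once.

Both algorithms solve only a matching market, and choose the bundles so that no union of bundles needs to be examined. The first builds layers of bundles whose prices roughly double. Each bundle is padded until adding all cheaper layers to it is worth very little. The second discards items until the keenest buyers each have two nearly optimal sets, and then charges a fee per bundle that makes all unions unattractive.

\paragraph{Related Work}
Bundled demand queries were introduced in \cite{FGL13}. They were later used for market-clearing equilibria by Feldman and Lucier \cite{FL14} and by Dobzinski, Feldman, Talgam-Cohen and Weinstein \cite{DFTW15}, and for endowment equilibria by Ezra, Feldman and Friedler \cite{EFF20}. A market-clearing CWE with ratio $\tilde O(\sqrt{\min\{n,m\}})$ always exists \cite{DFTW15}. Result 1 shows that ordinary queries cannot find one efficiently. The stopping rule of our first algorithm borrows the high-demand bundlings of \cite{DFTW15}.

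Stable \emph{item} prices can be checked by ordinary queries. However, they may lose a factor $\Omega(m)$ for XOS buyers \cite{FGL13} and $\Omega(\sqrt m)$ for submodular buyers \cite{FGL15}. We use two devices that appear in \cite{FGL15}: the stars of a complete graph as an intersecting family, and the perturbation of a strictly concave function.

Blumrosen and Nisan \cite{BN09} compare item-price queries with queries that price arbitrary sets non-linearly. Badanidiyuru, Dobzinski and Oren \cite{BDO12} prove lower bounds by showing that one demand query tests few hidden sets. Dobzinski, Fu and Kleinberg \cite{DFK15} apply this method to Nash equilibria of simultaneous auctions, and our lower bounds follow the same outline. A communication lower bound cannot give Result 1, since the algorithm of \cite{FGL13} is itself a short protocol.

\section{Model and preliminaries}

There is a set $M$ of $m$ items, and there are $n$ buyers. Buyer $i$ has a monotone valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with $v_i(\emptyset)=0$. An \emph{allocation} $\bX=(X_1,\dots,X_n)$ consists of disjoint sets of items. Its welfare is $\SW(\bX)=\sum_i v_i(X_i)$, and $\OPT$ is the largest welfare of any allocation. Logarithms are to base $2$.

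An allocation with prices $p_1,\dots,p_n\ge0$, where $p_i=0$ if $X_i=\emptyset$, is a \emph{CWE} if
\[
v_i(X_i)-p_i\ \ge\ v_i\Big(\bigcup_{j\in J}X_j\Big)-\sum_{j\in J}p_j
\qquad\text{for all } i\in[n] \text{ and } J\subseteq[n].
\]
To match the definition in \cite{FGL13}, put the unsold items into one more bundle with a prohibitive price. \emph{Selling the grand bundle} means giving $M$ to a buyer who values it most, at his value. This is always a CWE.

A \emph{value query} to buyer $i$ returns $v_i(S)$ for a given $S$. An \emph{item-price demand query} specifies $p\in\mathbb{R}_{\ge0}^M$ and returns a maximizer of $v_i(S)-p(S)$, where $p(S)=\sum_{e\in S}p_e$. An item is excluded from a query by pricing it above $v_i(M)$. Our algorithms allow arbitrary tie-breaking. Our lower bounds hold for every tie-breaking rule that depends only on the query and the set of maximizers, such as the lexicographic rule.

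\subsection{Matching markets with reserves}

Both algorithms end by computing an equilibrium of an assignment market \cite{SS71}.

\begin{lemma}\label{lem:matching}
Given disjoint non-empty bundles $B$ with reserves $r(B)\ge0$, one can compute in polynomial time, using value queries, prices $\pi(B)\ge r(B)$ and a matching of buyers to bundles with the following properties. Here $u_i$ is the utility of buyer $i$, which is $0$ if he is unmatched.
\begin{enumerate}
\item[(i)] Every unsold bundle has $\pi(B)=r(B)$.
\item[(ii)] For all $i$ and $B$, we have $u_i\ge0$ and $u_i\ge v_i(B)-\pi(B)$.
\item[(iii)] Buyer $i$ is matched to $B$ only if $v_i(B)>r(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Join $i$ to $B$ when $v_i(B)>r(B)$, with weight $v_i(B)-r(B)$. Take a maximum-weight matching and an optimal non-negative dual solution $(u,y)$, and set $\pi(B)=r(B)+y_B$. The claims follow from dual feasibility and complementary slackness.
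\end{proof}

We call this outcome the \emph{matching equilibrium}. It is a CWE provided that no buyer $i$ gets utility above $u_i$ from a union of two or more bundles.

\subsection{Simulating one query: A lower bound}

\begin{theorem}\label{th:simulate}
A bundled demand query with $k$ non-singleton bundles can be answered with $O(2^k)$ ordinary queries. Answering it with constant probability requires $\Omega(2^k/\sqrt k)$ ordinary queries, even for a monotone submodular valuation on $2k$ items.
\end{theorem}

\begin{proof}
For each subfamily $J$ of the non-singleton bundles, ask a demand query in which the items of $J$ are free, the singleton bundles keep their prices, and all other items are excluded. By monotonicity, the singletons in the answer are the best ones to add to $J$. Compare the $2^k$ candidates by value queries.

For the lower bound we may assume that $k$ is even. Split $2k$ items into $k$ pairs, and let $\cU$ be the family of unions of $k/2$ pairs. For $H\in\cU$ define
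\[
v_0(S)=|S|\,(4k-|S|)-\mathbf{1}[S\in\cU],
\qquad
v_H(S)=v_0(S)+\tfrac12\mathbf{1}[S=H].
\]
On $\{0,\dots,2k\}$, the function $s(4k-s)$ has increments at least $1$ and second differences $-2$. We subtract a quantity in $[0,1]$ from it, so these valuations are monotone and submodular. If each pair costs $4k$, a union of pairs with $s$ items has utility $k^2-(s-k)^2$ minus that quantity. Hence $H$ is the unique answer to this bundled query for $v_H$.

A value query distinguishes $v_H$ from $v_0$ for at most one $H$. A demand query $p$ can distinguish them only if $H$ is a maximizer for $v_H$. In that case $p(H)<p(S)$ for every $k$-element set $S\notin\cU$. Two distinct sets $H,H'\in\cU$ cannot both have this property: exchanging one item of $H\setminus H'$ with one of $H'\setminus H$ gives two $k$-element sets outside $\cU$ with the same total price.

Now choose $H$ uniformly, and follow the run of the algorithm on $v_0$. Each query and the output account for at most one $H$. So $q$ queries succeed with probability at most $(q+1)/\binom{k}{k/2}$.
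\end{proof}

\section{Social welfare lower bound}\label{sec:lower}

In this section we prove Result 1. Fix integers $d\ge1$ and $k\ge t\ge3$, and put
\[
b=k^{d+1},\qquad V_j=(t+2)^j\quad(0\le j\le d).
\]
The market has buyers of levels $0,\dots,d$. Level $0$ carries almost all of the welfare. The role of level $j\ge1$ is to stop the seller from serving many buyers of level $j-1$.

\paragraph{Items}
Let $P$ be the edge set of the complete graph on $2k^d$ vertices, and let $P_a$ be the set of edges at vertex $a$. The items form $b$ disjoint \emph{blocks}, each a copy of $P^d$. Thus $m\le 2^dk^{2d^2+d+1}$. For $0\le j\le d$, a \emph{$j$-token} is a subset of one block of the form
\[
P_{a_1}\times\dots\times P_{a_j}\times P^{d-j}.
\]
A $0$-token is a whole block.

\begin{lemma}\label{lem:tokens}
Any two $j$-tokens in the same block intersect. For $j\ge1$ and any item prices, every $(j-1)$-token contains a $j$-token with at most a $k^{-d}$ fraction of its price.
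\end{lemma}

\begin{proof}
Any two sets $P_a,P_{a'}$ intersect, which gives the first claim. For the second, fix $a_1,\dots,a_{j-1}$ and vary $a_j$. The resulting $2k^d$ tokens cover each item of the $(j-1)$-token exactly twice.
\end{proof}

For $S\subseteq M$, let $A_j(S)$ be the set of blocks in which $S$ contains a $j$-token. Note that $A_{j-1}(S)\subseteq A_j(S)$.

\paragraph{Buyers}
Each block has one buyer of level $0$. He has value $1$ for any set containing his block, and $0$ otherwise. Let $\bY$ give each block to its buyer, so that $\SW(\bY)=b$.

For $1\le j\le d$, let $\cH_j$ be a random family of $t$-element sets of blocks. Each such set is included independently with probability $2^{-t}/\binom{k^j}{t}$. There are $b/k^j+1$ buyers of level $j$, all with the monotone valuation
\[
v(S)=
\begin{cases}
V_j & \text{if } |A_j(S)|\ge k^j,\\
V_j-1 & \text{otherwise, if } A_{j-1}(S) \text{ contains a member of } \cH_j,\\
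0 & \text{otherwise.}
\end{cases}
\]
Levels $1,\dots,d$ together have at most $\sum_{j\ge1}2b/k^j\le b$ buyers.

The \emph{plain} market is the one in which every $\cH_j$ is empty. We write $\bar v$ for a buyer's valuation in it. For a fixed set $Z$ of blocks,
\begin{align}
|Z|\le k^j\ &\Longrightarrow\ \Pr[Z\text{ contains a member of }\cH_j]\le 2^{-t},\label{eq:small}\\
|Z|\ge 4k^j\ &\Longrightarrow\ \Pr[Z\text{ contains no member of }\cH_j]\le e^{-2^t}\le 2^{-t}.\label{eq:large}
\end{align}
The first is a union bound. The second uses $\binom{4k^j}{t}\ge4^t\binom{k^j}{t}$.

The next lemma says that an ordinary query looks at only a few blocks, however its prices are chosen.

\begin{lemma}\label{lem:scope}
For every ordinary query to a buyer of level $j\ge1$ there is a set $Z$ of at most $k^j$ blocks, depending only on the query, with the following property. If $Z$ contains no member of $\cH_j$, the answer is the same as in the plain market.
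\end{lemma}

\begin{proof}
Consider a value query for $S$. If $|A_j(S)|\ge k^j$, the answer is $V_j$ in both markets, and we take $Z=\emptyset$. Otherwise take $Z=A_{j-1}(S)$.

Consider a demand query $p$. Define the cost of a block as the price of its cheapest $(j-1)$-token. Let $Z$ consist of the $k^j$ blocks of least cost, with ties broken by index, and let $c$ be the largest cost in $Z$. By Lemma~\ref{lem:tokens}, each block of $Z$ contains a $j$-token of price at most $ck^{-d}$. The union of these tokens has price at most $c$ and value $V_j$. So the maximum utility is at least $V_j-c$ in both markets.

Suppose that $Z$ contains no member of $\cH_j$, and let $S$ be any set with $v(S)\ne\bar v(S)$. Then $v(S)=V_j-1$ and $\bar v(S)=0$. Moreover, $A_{j-1}(S)$ contains a member of $\cH_j$, hence a block outside $Z$, so $p(S)\ge c$. Thus $S$ has utility below $V_j-c$ in both markets. The two markets therefore have the same maximizers.
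\end{proof}

\begin{theorem}\label{th:lower}
Let a randomized algorithm be given $\bY$ and make at most $q$ ordinary queries to the random market above. The probability that it outputs a CWE of welfare greater than $2k(t+2)^d$ is at most $(q+2b)\,2^{-t}$.
\end{theorem}

\begin{proof}
Fix the coins of the algorithm and run it on the plain market, stopping it if it tries to exceed $q$ queries. This fixes a list of queries and an output $(\bX,\mathbf p)$, independently of the families $\cH_j$. If the run does not output an allocation with non-negative prices, take $\bX$ to be empty.

Call buyer $i$ \emph{served} if $\bar v_i(X_i)>0$. A served buyer of level $j$ has value $V_j$ and $|A_j(X_i)|\ge k^j$. By Lemma~\ref{lem:tokens}, the sets $A_j(X_i)$ of different buyers are disjoint. Hence at most $b/k^j$ buyers of level $j$ are served. In particular, every level $j\ge1$ has an unserved buyer.

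For $j\ge1$, let $L_j$ be the union of the sets $A_{j-1}(X_i)$ over the served buyers of level $j-1$. Consider three kinds of bad event.
\begin{enumerate}
\item[(a)] For some query on the list, addressed to level $j\ge1$, the set $Z$ of Lemma~\ref{lem:scope} contains a member of $\cH_j$.
\item[(b)] For some unserved buyer $i$ of level $j\ge1$, the set $A_{j-1}(X_i)$ contains a member of $\cH_j$.
\item[(c)] For some $j\ge1$, we have $|L_j|\ge4k^j$, but $L_j$ contains no member of $\cH_j$.
\end{enumerate}
The sets in (a) and (b) have at most $k^j$ blocks. By \eqref{eq:small} and \eqref{eq:large}, the total probability of these events is at most $(q+b+d)2^{-t}\le(q+2b)2^{-t}$. Assume that none occurs.

Since (a) does not occur, the run on the actual market is the same as the plain run. Since (b) does not occur, every unserved buyer has value $0$ in $\bX$. Suppose that $(\bX,\mathbf p)$ is a CWE. We claim that, for each $1\le j\le d$, fewer than $4k$ buyers of level $j-1$ are served.

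Otherwise $|L_j|\ge4k\cdot k^{j-1}$. Since (c) does not occur, $L_j$ contains some $H\in\cH_j$. For each block of $H$, choose a served buyer of level $j-1$ whose bundle contains a $(j-1)$-token in that block. This selects at most $t$ bundles. Each has price at most $V_{j-1}$, because its owner has non-negative utility. By taking them all, an unserved buyer of level $j$ would get utility at least
\[
V_j-1-tV_{j-1}=2V_{j-1}-1>0.
\]
His actual utility is at most $0$, a contradiction. This proves the claim.

At most $b/k^d=k$ buyers of level $d$ are served. Therefore
\[
\SW(\bX)\le 4k\sum_{j<d}V_j+kV_d\le\Big(\frac4{t+1}+1\Big)kV_d\le2k(t+2)^d.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:lower}
For all large $n$ there are distributions over markets with $n$ buyers, each with a fixed allocation $\bY$ satisfying $\SW(\bY)\ge(1-o(1))\OPT$, for which the following hold.
\begin{enumerate}
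\item[(i)] For any fixed $0<\epsilon<1$, one can take $m=n^{O(1/\epsilon)}$. An algorithm with $2^{n^{c}}$ ordinary queries then finds a CWE of welfare at least $\SW(\bY)/n^{1-\epsilon}$ with probability $o(1)$. Here $c>0$ depends only on $\epsilon$.
\item[(ii)] One can take $m=2^{O(\log^{3/2}n)}$. An algorithm with $2^{\log^2n}$ ordinary queries then finds a CWE of welfare at least $2^{C\sqrt{\log n\log\log n}}\cdot\SW(\bY)/n$ with probability $o(1)$. Here $C$ is an absolute constant.
\end{enumerate}
In both cases the number of queries exceeds every polynomial in $n$ and $m$.
\end{corollary}

\begin{proof}
Let $k=\lfloor(n/2)^{1/(d+1)}\rfloor$, and add buyers with zero valuations to reach $n$ buyers. For (i), take $d=\lceil2/\epsilon\rceil$ and $t=\lfloor k^{1/d}\rfloor-2$. For (ii), take $d=\lceil\sqrt{\log n/\log\log n}\,\rceil$ and $t=\lceil2\log^2n\rceil$.

In both cases $d/k\to0$ and $t/k\to0$. Hence $b=(1-o(1))n/2$, and
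\[
\OPT\le b+\sum_{j=1}^d\frac{2b}{k^j}V_j=(1+o(1))\,b.
\]
Also $m=n^{O(d)}$, and $(q+2b)2^{-t}=o(1)$ for $q\le2^{t/2}$.

In (i), the welfare bound of Theorem~\ref{th:lower} is at most $2k^2=o(n^{\epsilon})$, and $t=n^{\Omega(1)}$. In (ii), both $\log k$ and $d\log(t+2)$ are $O(\sqrt{\log n\log\log n})$.
\end{proof}

The proof used only two consequences of stability. Utilities are non-negative, and a buyer with value $0$ has no collection of positive utility. Both remain true if each buyer is promised just an $\alpha$ fraction of his best utility, for any $\alpha>0$. So the lower bound applies to this relaxation too.

Since revenue is at most welfare, the bound also applies to revenue. In contrast, bundled queries yield a CWE with revenue $\Omega(\SW(\bY)/\log n)$ \cite{FGL13}.

\section{A nearly optimal reduction}\label{sec:buyers}

We now prove Result 2. Assume $\SW(\bY)>0$. Let $D$ be the largest integer with $4D^2+4D\le\log n$, and put
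\[
K=2^D,\qquad \delta=\frac{\SW(\bY)}{4n},\qquad r_j=(2^j+1)\,\delta\quad(0\le j\le D).
\]
We aim for welfare $K\delta$. If some buyer has $v_i(M)\ge K\delta$, we sell the grand bundle. This always happens when $D=0$. So assume from now on that $K\ge2$ and that all values are below $K\delta$.

In this section a \emph{block} is a set $Y_i$ with $v_i(Y_i)>r_0=2\delta$. The blocks have total value at least $2n\delta$, so there are at least $2n/K$ of them. Define $s_j=K(K+1)(2K^4)^j$. Then
\[
s_D\le2^{4D^2+3D+1}\le2n/K,
\]
so at least $s_D$ blocks exist.

Informally, Algorithm~\ref{alg:layers} builds a chain of sets $Z_D\supseteq Z_{D-1}\supseteq\cdots$, where $Z_j$ is a union of $s_j$ blocks. It creates bundles of level $j$ inside $Z_j$, with reserve $r_j$. If many buyers compete at this price, they supply the welfare and the algorithm stops. Otherwise it creates more bundles than there are interested buyers. It pads these bundles until adding all of $Z_{j-1}$ to one of them is worth at most $\delta$.

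\begin{algorithm}[ht]
\caption{CWE from value queries}\label{alg:layers}
\begin{algorithmic}[1]
\STATE Let $Z_D$ be a union of $s_D$ blocks.
\FOR{$j=D,D-1,\dots,0$}
\STATE Split $Z_j$ into $K$ parts with equally many blocks.
\IF{every part $Q$ has more than $K$ buyers with $v_i(Q)>r_j$}
\STATE Make these parts the bundles of level $j$, set $j^*=j$, and go to line~\ref{line:final}.
\ENDIF
\STATE Choose a part $Q_j$ for which $I_j=\{i:v_i(Q_j)>r_j\}$ has at most $K$ members.
\STATE Split $Q_j$ into $2K^3$ pieces of $s_{j-1}$ blocks each. Set $B_1=\dots=B_{K+1}=\emptyset$.
\FOR{each piece $C$}
\IF{$v_i(B_h\cup C)>v_i(B_h)+\delta$ for some $i\in I_j$ and some $h$}
\STATE Add $C$ to one such $B_h$.
\ELSE
\STATE Set $Z_{j-1}=C$ and leave the inner loop.
\ENDIF
\ENDFOR
\STATE Make the non-empty sets $B_h$ the bundles of level $j$.
\ENDFOR
\STATE Return the matching equilibrium with reserve $r_j$ on each bundle of level $j$.\label{line:final}
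\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{th:buyers}
Given $\bY$, one can compute in polynomial time, using only value queries, a CWE of welfare at least $2^{\sqrt{\log n}/2}\cdot\SW(\bY)/(12n)$.
\end{theorem}

\begin{proof}
Since $D\ge\sqrt{\log n}/2-3/2$, welfare $K\delta$ is enough.

First, the algorithm is well defined. Each addition in the inner loop raises $\sum_{i\in I_j}\sum_hv_i(B_h)$ by more than $\delta$. This sum is at most $K(K+1)\cdot K\delta$. So there are fewer than $2K^3$ additions, and some piece becomes $Z_{j-1}$. If the outer loop reaches $j=0$, every part contains $K+1$ blocks. Their owners value that part above $r_0$, so the loop stops.

By construction, all bundles are disjoint, and those of level at most $j$ lie in $Z_j$. For $j>j^*$, each of the $K+1$ sets $B_h$ built at level $j$ satisfies
\begin{equation}\label{eq:absorb}
v_i(B_h\cup Z_{j-1})\le v_i(B_h)+\delta\qquad\text{for all }i\in I_j.
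\end{equation}

Second, we claim that the utilities in the matching equilibrium satisfy
\begin{equation}\label{eq:floor}
u_i\ge v_i(Z_j)-2r_j\qquad\text{for all $i$ and all } j^*\le j\le D.
\end{equation}
For $j=D$ the right side is negative. Let $j<D$, and note that $2r_j=r_{j+1}+\delta$. If $i\notin I_{j+1}$, then $v_i(Z_j)\le v_i(Q_{j+1})\le r_{j+1}$, and the right side is again negative.

Let $i\in I_{j+1}$. By Lemma~\ref{lem:matching}(iii), only the at most $K$ members of $I_{j+1}$ can be matched at level $j+1$. So one of the $K+1$ sets $B_h$ of that level is empty or unsold. In either case, \eqref{eq:absorb} gives
\[
u_i\ge v_i(B_h)-r_{j+1}\ge v_i(Z_j)-\delta-r_{j+1}.
\]
This proves \eqref{eq:floor}.

Third, the outcome is a CWE. Consider a buyer $i$ and a collection of two or more bundles, and let $j$ be the highest level in it. If the collection has two bundles of level $j$, it costs at least $2r_j$ and lies in $Z_j$. By \eqref{eq:floor}, its utility is at most $u_i$.

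Otherwise $j>j^*$, and the collection consists of one bundle $B$ of level $j$ and at least one bundle inside $Z_{j-1}$. It costs at least $\pi(B)+2\delta$. If $i\notin I_j$, its value is at most $r_j\le\pi(B)$, so its utility is negative. If $i\in I_j$, its value is at most $v_i(B)+\delta$ by \eqref{eq:absorb}, so its utility is below $v_i(B)-\pi(B)\le u_i$.

It remains to bound the welfare. If all $K$ bundles of level $j^*$ are sold, at least $K$ buyers are matched. If one is unsold, its price is $r_{j^*}$. Then more than $K$ buyers have positive utility, and they are all matched. Each matched buyer has value at least $2\delta$, so the welfare is at least $2K\delta$.
\end{proof}

Combining Theorem~\ref{th:buyers} with Corollary~\ref{cor:lower}(ii) gives the following.

\begin{corollary}
As a function of $n$, the best ratio $\SW(\bY)/\SW(\bX)$ that polynomially many ordinary queries can guarantee for a CWE $\bX$ is $n/2^{\tilde\Theta(\sqrt{\log n})}$. Here $\tilde\Theta$ hides a factor of at most $O(\sqrt{\log\log n})$.
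\end{corollary}

\section{Approximation without an initial allocation}\label{sec:items}

In this section we prove Result 3. Put
\[
L=\lfloor\log m\rfloor+1,\qquad \eta=\frac1{10L},\qquad T=\frac{\eta}{9}\sqrt{\frac mL}.
\]
Let $V=\max_iv_i(M)$, which we may assume is positive. Since $V\le\OPT\le mV$, one of the guesses $G=V,2V,\dots,2^{L-1}V$ satisfies $G\le\OPT<2G$. For each guess we rescale money so that $G=2m$ and run Algorithm~\ref{alg:flat}. We return the best outcome found, or the sale of the grand bundle if that is better.

The \emph{surplus} of a set $S$ for buyer $i$ is $v_i(S)-|S|$. For $R\subseteq M$, let
\[
g_i(R)=\max_{S\subseteq R}\big(v_i(S)-|S|\big).
\]
One demand query and one value query compute $g_i(R)$ and a maximizer. The function $g_i$ is monotone.

The algorithm works in rounds. In a round, buyers pick disjoint sets greedily, at most two each, until the picks have total value at least $T$. If removing the picks noticeably lowers a large surplus $g_i$, they are discarded and a new round starts. Otherwise the round is called \emph{flat}, and its picks go on sale.

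\begin{algorithm}[ht]
\caption{CWE from ordinary queries, for one guess}\label{alg:flat}
\begin{algorithmic}[1]
\STATE Set $R=M$.
\LOOP
\STATE Start a round with no picks, and set $R'=R$.
\WHILE{the picks of this round have total value below $T$ to their owners}
\STATE Among the buyers with fewer than two picks in this round, choose $i$ maximizing $g_i(R')$. Abort if there is no such buyer or if $g_i(R')=0$.
\STATE Let $i$ pick a set $B\subseteq R'$ of surplus $g_i(R')$. Remove $B$ from $R'$.
\ENDWHILE
\STATE Let $\theta$ be the surplus of the last pick.
\IF{$g_i(R)\le\max\{g_i(R'),\theta\}+\eta\theta$ for every buyer $i$ (the round is flat)}
\STATE Give each pick $B$ the fee $f(B)=\theta\big(\tfrac34+\eta\log(m/|B|)\big)$.
\STATE Return the matching equilibrium on the picks, with reserves $|B|+f(B)$.
\ENDIF
\STATE Set $R=R'$.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

Picks are non-empty, so there are at most $m$ of them over the whole run. Write $\sigma(B)$ for the surplus of a pick $B$ to its owner. Within a round these surpluses do not increase. Hence, at the end of any round,
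\begin{align}
\sigma(B)&\ge\max\{g_i(R'),\theta\}&&\text{if $i$ picked $B$},\label{eq:picked}\\
g_i(R')&\le\theta&&\text{if $i$ has fewer than two picks.}\label{eq:unpicked}
\end{align}

We first show that a flat round gives a good equilibrium, whether or not the guess is correct.

\begin{lemma}\label{lem:flat}
If Algorithm~\ref{alg:flat} returns an outcome, that outcome is a CWE of welfare at least $T/6$.
\end{lemma}

\begin{proof}
By flatness, \eqref{eq:picked} and \eqref{eq:unpicked} give
\begin{align}
\sigma(B)&\ge g_i(R)-\eta\theta&&\text{if $i$ picked $B$},\label{eq:near}\\
g_i(R)&\le(1+\eta)\theta&&\text{if $i$ has fewer than two picks.}\label{eq:low}
\end{align}
Write the equilibrium prices as $\pi(B)=|B|+z(B)$. Then $z(B)\ge f(B)$, with equality for unsold picks, and $0.75\,\theta\le f(B)\le0.85\,\theta$.

\emph{Competition raises the fees only slightly.} Let $N(x)$ be the set of buyers who have two picks, both with $z>x$. We claim that
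\begin{equation}\label{eq:double}
|N(x-\eta\theta)|\ge2|N(x)|\qquad\text{for }x\ge(1+\eta)\theta.
\end{equation}
The $2|N(x)|$ picks of these buyers are priced above their reserves, so they are sold, to distinct buyers. Suppose that $i$ buys such a pick $B$. Then $0\le u_i\le g_i(R)-z(B)$. So $g_i(R)>(1+\eta)\theta$, and $i$ has two picks by \eqref{eq:low}. For each of his picks $B'$, inequality \eqref{eq:near} gives
\[
g_i(R)-\eta\theta-z(B')\le u_i\le g_i(R)-z(B).
\]
Thus $z(B')>x-\eta\theta$, and $i\in N(x-\eta\theta)$. This proves \eqref{eq:double}.

Applying \eqref{eq:double} $L$ times yields $m\ge|N(\theta)|\ge2^L|N(1.1\,\theta)|$. Since $2^L>m$, the set $N(1.1\,\theta)$ is empty.

\emph{Stability.} A buyer with two picks thus has one with $z\le1.1\,\theta$. By \eqref{eq:near} and $\eta\le0.1$, his utility satisfies
\[
u_i\ge g_i(R)-1.2\,\theta.
\]
The same inequality holds for all other buyers, by \eqref{eq:low} and $u_i\ge0$. A union of two or more picks lies in $R$ and carries fees of at least $1.5\,\theta$. Its utility is at most $g_i(R)-1.5\,\theta$. So the outcome $\bX$ is a CWE.

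\emph{Welfare.} For each buyer $i$ with a pick, let $B_i$ be his most valuable pick. Then $\sum_iv_i(B_i)\ge T/2$.

We always have $v_i(B_i)\le u_i+\pi(B_i)$. Hence the sum of $v_i(B_i)$ over the sold picks $B_i$ is at most total utility plus revenue, which is $\SW(\bX)$.

Suppose that $B_i$ is unsold. Then $u_i\ge\sigma(B_i)-f(B_i)>0$, so $i$ buys some pick $X_i$. By \eqref{eq:near},
\[
\sigma(B_i)-f(B_i)\le u_i\le g_i(R)-f(X_i)\le\sigma(B_i)+\eta\theta-f(X_i).
\]
So $f(X_i)\le f(B_i)+\eta\theta$, which means $|X_i|\ge|B_i|/2$. Using $\sigma(B_i)\ge\theta$, we get
\[
v_i(X_i)\ge u_i+|X_i|+f(X_i)\ge\sigma(B_i)-0.1\,\theta+|B_i|/2\ge v_i(B_i)/2.
\]
The unsold picks $B_i$ therefore contribute at most $2\SW(\bX)$. Altogether $T/2\le3\SW(\bX)$.
\end{proof}

It remains to show that a flat round occurs before too many items are discarded.

\begin{lemma}\label{lem:ends}
If $\OPT\ge2m$ and $v_i(M)<T$ for all $i$, then Algorithm~\ref{alg:flat} returns an outcome.
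\end{lemma}

\begin{proof}
The sets of an optimal allocation have total surplus at least $m$, and at most $m$ of them are non-empty. Sort them by decreasing surplus. Since $\sum_{\ell\le m}1/\ell\le L$, there is an $\ell$ for which the $\ell$-th surplus $w$ satisfies $\ell w\ge m/L$. Note that $0<w<T$.

Suppose that fewer than $\ell/2$ items have been picked so far, over all rounds. Then fewer than $\ell/2$ of the top $\ell$ sets have lost an item, and fewer than $\ell/2$ buyers have picked. So the next pick exists and has surplus at least $w$. It therefore suffices to show that the number of picked items never reaches $\ell/2$.

Consider the run up to the first moment when it does. All earlier rounds are non-flat and have $w\le\theta<T$. Put $\tau_a=w(1+\eta/2)^a$ for $a\ge0$. Say that a round has \emph{class} $a$ if $\tau_a\le\theta<\tau_{a+1}$, and define
\[
\Phi_a(R)=\sum_i\max\{g_i(R)-\tau_{a+1},\,0\}.
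\]
This potential never increases during the run.

The picks of a round have total value below $2T$. After a round of class $a$, only buyers with two picks contribute to $\Phi_a$, by \eqref{eq:unpicked}. By \eqref{eq:picked}, we then have $\Phi_a<2T$.

In a non-flat round of class $a$, some buyer satisfies
\[
g_i(R)>\max\{g_i(R'),\theta\}+\eta\theta\ge\max\{g_i(R'),\tau_{a+1}\}+\eta\tau_a/2.
\]
So $\Phi_a$ drops by more than $\eta\tau_a/2$. If class $a$ occurs at all, then $\tau_a<T$, and the class has at most $1+4T/(\eta\tau_a)\le5T/(\eta\tau_a)$ rounds. Summing over $a$, the number of earlier rounds is at most
\[
\frac{5T}{\eta w}\Big(1+\frac2\eta\Big)\le\frac{15T}{\eta^2w}.
\]

The size of a pick is less than its value, so each round, including the current one, picks fewer than $2T$ items. The total number of picked items is therefore less than
\[
2T\Big(\frac{15T}{\eta^2w}+1\Big)\le\frac{32T^2}{\eta^2w}=\frac{32}{81}\cdot\frac m{Lw}<\frac\ell2,
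\]
a contradiction.
\end{proof}

\begin{theorem}\label{th:items}
For arbitrary monotone valuations, one can compute in polynomial time, using ordinary queries, a CWE of welfare at least $\OPT/O(\sqrt m\log^{3/2}m)$.
\end{theorem}

\begin{proof}
Every candidate outcome is a CWE, by Lemma~\ref{lem:flat}. Under the correct guess, $2m\le\OPT<4m$. Either the grand bundle has welfare at least $T$, or Lemmas~\ref{lem:flat} and~\ref{lem:ends} give welfare at least $T/6$. The ratio is at most $24m/T=O(\sqrt m\,L^{3/2})$.
\end{proof}

\section{Open Problems}

First, can ordinary queries find a constant or polylogarithmic approximate CWE for submodular or subadditive buyers? Theorem~\ref{th:simulate} rules out a direct simulation of bundled queries. Our main lower bound, however, relies on buyers who lose all their value when a small part of their set is removed.

Second, what is the best ratio of a reduction as a function of $m$? Theorem~\ref{th:lower} with $d=1$ and $t=\lceil\log^2k\rceil$ gives the lower bound $\tilde\Omega(m^{1/4})$. Theorem~\ref{th:items} gives the upper bound $\tilde O(\sqrt m)$ without using the given allocation.

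Third, the allocation in our hard markets is nearly optimal but not exactly optimal. We do not know whether an exactly optimal allocation would help.

Finally, the existence question of \cite{FGL13} remains. Does every market have a CWE with $2/3$ of the optimal welfare?

\end{document}
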